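\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\heading}[1]{\par\medskip\noindent{\bfseries\sffamily #1}}

\title[Effective Iitaka fibrations via ordinary pairs]
{Effective Iitaka fibrations and polarized pairs: a reduction to ordinary pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Birkar and Zhang on effective Iitaka
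fibrations and on effective birationality of polarized pairs. The main point is
that, in the Fano case, the nef part of a generalized klt pair can be replaced by
an effective divisor with controlled coefficients, keeping the pair klt. This
follows from comparing two Hilbert polynomials, and it removes the need for
adjunction and ACC theorems for generalized pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field throughout is $\C$.

\heading{Effective Iitaka fibrations.}
If a smooth projective variety $W$ has Kodaira dimension $\kappa(W)\ge 0$, then
the maps given by $|mK_W|$, for $m$ divisible enough, are all birationally
equivalent to one fibration, the \emph{Iitaka fibration}. The effectivity problem
asks how divisible $m$ has to be.

Realize the fibration as a morphism of smooth projective varieties and take a very
general fibre $F$, so that $\kappa(F)=0$. Write $b_F$ for the least positive integer
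with $|b_FK_F|\neq\emptyset$. The only member of this system determines a cyclic
cover of $F$ of degree $b_F$. Let $\widetilde F$ be a smooth model of the cover and put
$\beta_{\widetilde F}=\dim H^{\dim F}(\widetilde F,\C)$.
Our purpose is to give a short proof of the following theorem of Birkar and Zhang
\cite[Theorem 1.2]{BZ}.

\begin{thm}\label{t-iitaka}
Given $d,b,\beta\in\N$, there is $m(d,b,\beta)\in\N$ with the following property.
If $W$ is smooth and projective of dimension $d$, with $\kappa(W)\ge0$, $b_F=b$ and
$\beta_{\widetilde F}=\beta$, then $|mK_W|$ defines the Iitaka fibration for every
positive multiple $m$ of $m(d,b,\beta)$.
\end{thm}

Cases known before \cite{BZ} include:
\begin{itemize}
\item surfaces \cite{Ii};
\item Kodaira dimension one \cite{FM} and two \cite{VZ};
\item varieties of general type \cite{HM,Ta,Ts};
\item fibrations of maximal variation over a non-uniruled base, whose general
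fibre has a good minimal model \cite{Pa}.
\end{itemize}
The recent preprints \cite{OAI,HLS} announce a bound depending on $d$ alone. We use
neither of them. Indeed, \cite{HLS} takes the next theorem as an input.

\heading{Polarized pairs of general type.}
The canonical bundle formula of Fujino and Mori moves the problem to the base of
the fibration. There it becomes a case of the following statement,
\cite[Theorem 1.3]{BZ}, which we also prove in full.

\begin{thm}\label{t-bir}
Given $d,r\in\N$ and a DCC set $\Lambda\subset\R_{\ge0}$, there is
$m(\Lambda,d,r)\in\N$ with the following property. Assume that
\begin{itemize}
\item[(i)] $(X,B)$ is a $d$-dimensional projective lc pair,
\item[(ii)] $B$ has coefficients in $\Lambda$,
\item[(iii)] $M$ is a nef $\Q$-divisor with $rM$ Cartier, and
\item[(iv)] $K_X+B+M$ is big.
\end{itemize}
Then $|\rd{m(K_X+B+M)}|$ defines a birational map for every positive multiple $m$ of
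$m(\Lambda,d,r)$.
\end{thm}

As in \cite{BZ}, the starting point is the work of Hacon, M$^{\rm c}$Kernan and Xu on
ordinary pairs (Theorem \ref{t-HMX}), and the problem is to accommodate $M$. This divisor
need not have an effective multiple. Moreover, a minimal model program (MMP) may
destroy both its nefness and the bound on its Cartier index.

\heading{Replacing the nef part by a boundary.}
Birkar and Zhang deal with this by introducing generalized pairs. For these they
establish adjunction, the ACC for lc thresholds and the global ACC, the last two
by a joint induction on dimension \cite[Sections 4--7]{BZ}. We use the following
result instead.

\begin{thm}\label{t-replace}
Let $d\in\N$, $N=(d+1)!$ and $\mu\in(0,1]$. Let $f\colon W\to X$ be a resolution of a
normal projective variety of dimension at most $d$. Assume that
\begin{itemize}
\item[(i)] $L$ is a nef Cartier divisor on $W$, and $L_X:=f_*L$,
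\item[(ii)] $\Delta$ is an $\R$-divisor on $W$ with simple normal crossing support and
coefficients $<1$, and $B:=f_*\Delta\ge0$,
\item[(iii)] $-(K_X+B+\mu L_X)$ is $\R$-Cartier, nef and big, and
\item[(iv)] $K_W+\Delta+\mu L=f^*(K_X+B+\mu L_X)$.
\end{itemize}
Then there is an integral divisor $0\le D\sim NL_X$ such that
$(X,B+\frac{\mu}{N}D)$ is klt.
\end{thm}

In the language of \cite{BZ}, conditions (i), (ii) and (iv) say that $(X,B+\mu L_X)$ is
generalized klt with nef part $\mu L$. We do not assume that $L$ is big or
semi-ample, or that $L_X$ is Cartier.

\heading{The argument and its sources.}
We keep the outer frame of \cite{BZ}. One treats $K_X+B+nM$ for a fixed large $n$,
shows that $K_X+e(B+M)$ is big for a uniform $e<1$, and interpolates. These two
statements correspond to \cite[Proposition 3.4 and Theorem 8.1]{BZ}. The MMP which is
trivial on the nef part, the rounding of the boundary, and the passage to Theorem
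\ref{t-iitaka} are also taken from there. What changes is the proof of the two
statements.

For the first, let $A$ be the transform of $K_X+B+nM$ on a minimal model, and let $m$
be essentially the least integer with $|mA|$ birational. Take a $k$-dimensional subvariety
$V$ through a very general point. If $M|_V\equiv0$, then $V$ lies in a fibre of the nef
reduction of $M$, where we have an ordinary pair. Otherwise integrality of an
intersection number gives $A^k\cdot V\ge m^{1-k}$. The Angehrn--Siu theorem then bounds
$m$ by a constant times $m^{1-1/d}$, so $m$ is bounded. A related use of integrality,
on the whole variety, occurs in Step 6 of the proof of \cite[Proposition 3.4]{BZ}.

For the second, one MMP leads to a Mori fibre space, and Theorem \ref{t-replace} produces
an ordinary pair on its general fibre. The closest earlier work here is that of
Di Cerbo \cite{DC}. He bounds pseudo-effective thresholds of effective divisors through
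Mori fibre spaces and \cite{HMX}, and Lemma \ref{l-gap} is essentially his argument. He also
treats a nef and big Cartier divisor on a klt pair with $-(K_X+B)$ nef, replacing it
by a general member of a bounded free multiple. Theorem \ref{t-replace} makes such a
replacement possible without freeness. Its proof adapts the use of Hilbert
polynomials in Shokurov's nonvanishing theorem \cite{Sh} and Koll\'ar's effective base
point free theorem \cite{Ko93}. Vanishing and nonvanishing were used to control the
singularities of general members of linear systems on Fano varieties by Ambro
\cite{Am}, among others.

\heading{Plan of the paper.}
Section 2 states the results we quote, all of which predate \cite{BZ}. Section 3 treats
the case of a large nef part. Section 4, which is independent of Section 3, proves
Theorem \ref{t-replace}. In Section 5 we bound pseudo-effective thresholds and prove
Theorems \ref{t-bir} and \ref{t-iitaka}. None of our proofs uses induction on dimension.
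The ACC theorems for generalized pairs \cite[Theorems 1.5 and 1.6]{BZ} are neither
used nor reproved.

\section{Preliminaries}

\heading{Conventions.}
We follow \cite{KM} for singularities of pairs and the MMP, and write snc for simple
normal crossing. Resolutions are projective, subvarieties are irreducible, and
$\N=\{1,2,\dots\}$. A set of real numbers is DCC (resp.\ ACC) if it contains no infinite
strictly decreasing (resp.\ increasing) sequence. The sum and the product of two DCC
subsets of $\R_{\ge0}$ are DCC.

For an $\R$-divisor $D$ on a normal projective variety $X$ we put
$$
H^0(X,D)=\{u\in\C(X)^*\mid \divi(u)+D\ge0\}\cup\{0\}
$$
and $|D|=|\rd D|$. We call $|D|$ \emph{birational} if it defines a map which is birational
onto its image. This property passes to larger divisors, to positive integer multiples,
and to pushforwards under birational morphisms.

If $X\bir Y$ is a birational map whose inverse contracts no divisor, $D_Y$ denotes the
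pushforward of $D$. We use the negativity lemma \cite[Lemma 3.39]{KM} in this form: if
$\psi\colon W\to Y$ is a resolution of a $\Q$-factorial projective variety and $H$ is nef on
$W$, then $\psi^*\psi_*H\ge H$.

\heading{Vanishing and the minimal model program.}

\begin{thm}[Kawamata--Viehweg, {\cite[9.1.18, 9.1.23]{La}}]\label{t-KV}
Let $W$ be smooth and projective, $\Theta$ an $\R$-divisor with snc support, and $D$ an
integral divisor with $D-(K_W+\Theta)$ nef and big. Then $H^i(W,D-\rd\Theta)=0$ for $i>0$.
\end{thm}

\begin{thm}\label{t-MMP}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair of dimension $d$, and let
$P\sim_\R K_X+\Delta$.
\begin{itemize}
\item[(1)] Each $P$-negative extremal ray is spanned by a curve $\Gamma$ with
$P\cdot\Gamma\ge-2d$. A line bundle of degree zero on $\Gamma$ descends along the
contraction of the ray \cite{Ka}, \cite[Theorem 3.7]{KM}.
\item[(2)] If $P$ is not pseudo-effective, some $P$-MMP $X\bir Y$ ends with a Mori fibre
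space $Y\to T$. If $P$ and $\Delta$ are big, some $P$-MMP $X\bir Y$ ends with $P_Y$ nef
\cite[Corollaries 1.3.3, 1.4.2]{BCHM}.
\end{itemize}
In {\rm(2)}, $Y$ is $\Q$-factorial, and $\phi^*P\ge\psi^*P_Y$ on any common resolution
$\phi\colon W\to X$, $\psi\colon W\to Y$.
\end{thm}

\heading{Ordinary pairs.}
Each of the following three results is also an input to \cite{BZ}.

\begin{thm}[{\cite[Theorems 1.1, 1.5, 1.3]{HMX}}]\label{t-HMX}
Fix $d\in\N$ and a DCC set $\Lambda\subset\R_{\ge0}$. Consider projective lc pairs $(X,B)$ of
dimension at most $d$ with coefficients in $\Lambda$.
\begin{itemize}
\item[(1)] The lc thresholds, with respect to such pairs, of nonzero $\R$-Cartier divisors
with coefficients in $\Lambda$ form an ACC set.
\item[(2)] Only finitely many coefficients occur in those pairs with $K_X+B\equiv0$.
\item[(3)] There is $m_0\in\N$, depending only on $d$ and $\Lambda$, such that
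$|m_0(K_X+B)|$ is birational whenever $K_X+B$ is big.
\end{itemize}
\end{thm}

\heading{Nef divisors.}
We need Koll\'ar's form of the theorem of Angehrn and Siu \cite{AS}. It is
\cite[Theorem 5.9]{Ko97} with all the constants $c(k)$ equal to $2d^2$. See also \cite{EKL}
for very general points, the only case we use.

\begin{thm}\label{t-AS}
Let $(W,\Delta)$ be a klt pair with $W$ smooth and projective of dimension $d$ and $\Delta$ a
$\Q$-divisor. Let $D\equiv K_W+\Delta+A$ be Cartier, where $A$ is a nef and big $\Q$-divisor.
Let $x\ne y$ be points such that $A^k\cdot V>(2d^2)^k$ for every subvariety $V$ of dimension
$k\ge1$ containing $x$ or $y$. Then $|D|$ separates $x$ and $y$.
\end{thm}

\begin{thm}[Nef reduction, {\cite[Theorem 2.1]{BCE}}]\label{t-nefred}
Let $L$ be a nef Cartier divisor on a normal projective variety $Y$. There are a dense
open set $Y^0\subseteq Y$ and a projective surjective morphism $\pi\colon Y^0\to Z$ with
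connected fibres such that $L$ is numerically trivial on the general fibre, and every curve
$\Gamma$ through a very general point with $L\cdot\Gamma=0$ lies in a fibre of $\pi$.
\end{thm}

\heading{The canonical bundle formula.}

\begin{thm}[{\cite{FM}, see \cite[Lemma 1.2]{VZ}}]\label{t-FM}
Let $W$ be smooth and projective with $\kappa(W)\ge1$, and put
$r=b_F\cdot\lcm\{k\in\N\mid\varphi(k)\le\beta_{\widetilde F}\}$, where $\varphi$ is Euler's
function. On some smooth projective model $X$ of the base of the Iitaka fibration there
are $\Q$-divisors $B$ and $M$ such that
\begin{itemize}
\item $B$ has snc support and coefficients in the DCC set
$$
\Lambda_r=\Big\{1-\frac{v}{ru}\ \Big|\ u,v\in\N,\ v\le r\Big\},
$$
\item $rM$ is nef and Cartier, and $K_X+B+M$ is big,
\item if $b_F$ divides $m$ and $|m(K_X+B+M)|$ is birational, then $|mK_W|$ defines the
Iitaka fibration.
\end{itemize}
\end{thm}

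\section{Effective birationality for a large nef part}

In this section we pass back and forth between birationality of a linear system and
lower bounds for degrees of subvarieties. The two lemmas give the two directions, and
Proposition \ref{p-large} plays them against each other.

\begin{defn}
Let $\gamma>0$. A nef $\Q$-Cartier $\Q$-divisor $A$ on a projective variety is
\emph{$\gamma$-positive} if there is a countable union $\Sigma$ of proper closed subsets such
that $A^k\cdot V\ge\gamma^k$ for every subvariety $V\not\subseteq\Sigma$ of dimension $k\ge1$.
\end{defn}

Such a divisor is big, and its pullback under a birational morphism is again
$\gamma$-positive.

\begin{lem}\label{l-pos-to-bir}
Let $g\colon W\to Y$ be a resolution of a normal $\Q$-factorial projective variety of
dimension $d$. Let $D$ be an integral divisor on $Y$ and $A$ a $\gamma$-positive divisor on $W$,
with $\gamma>2d^2$. If $g^*(D-K_Y)-A$ is pseudo-effective, then $|D|$ is birational.
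\end{lem}

\begin{proof}
Pick a rational $c<1$ with $c\gamma>2d^2$. Then $g^*(D-K_Y)-cA$ is big, hence $\Q$-linearly
equivalent to a $\Q$-divisor $E\ge0$. Put
$$
G=g^*(D-K_Y)-E\sim_\Q cA .
$$
On a higher resolution $G$ has snc support, so we may assume $(W,\ru G-G)$ is klt. By
Theorem \ref{t-AS}, $|K_W+\ru G|$ separates any two points outside a countable union of
proper closed subsets. As $\C$ is uncountable, this system is birational. Finally
$g_*(K_W+\ru G)\le D$.
\end{proof}

\begin{lem}\label{l-bir-to-pos}
Let $D$ be a nef $\Q$-Cartier integral divisor on a normal projective variety $Y$. Let $U$
be a smooth open subset on which $|D|$ has no base points and defines an injective map.
Let $V$ be a subvariety of dimension $k\ge1$ meeting $U$. Then
\begin{itemize}
\item[(1)] $D^k\cdot V\ge1$, and
\item[(2)] $D^{k-1}\cdot L\cdot V\ge1$ for every nef Cartier divisor $L$ with $L|_V\not\equiv0$.
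\end{itemize}
\end{lem}

\begin{proof}
Resolve the map given by $|D|$ by a resolution $g\colon W\to Y$ which is an isomorphism over
$U$. Then $g^*D\sim_\Q H+E$, where the moving part $H$ is Cartier and free, and $E\ge0$ is
disjoint from $g^{-1}U$. The birational transform $V'$ of $V$ is not contained in $\Supp E$,
and $H|_{V'}$ is big. Since $g^*D$, $H$ and $g^*L$ are nef, replacing $g^*D$ by $H$ one factor
at a time gives
$$
D^k\cdot V\ge H^k\cdot V',\qquad D^{k-1}\cdot L\cdot V\ge H^{k-1}\cdot g^*L\cdot V' .
$$
Both right hand sides are integers, and the first is positive.

For the second, let $L'=g^*L|_{V'}$ and write $H|_{V'}$, up to $\Q$-linear equivalence, as an ample
$\Q$-divisor $G$ plus an effective one. The same replacement bounds the number below by
$G^{k-1}\cdot L'$. Take a curve $\Gamma\subseteq V'$ with $L'\cdot\Gamma>0$. It is a component
of a complete intersection of $k-1$ members of a large multiple of $G$. As $L'$ is nef,
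$G^{k-1}\cdot L'>0$.
\end{proof}

\begin{prop}\label{p-large}
Let $d,p\in\N$ and $n=2d+2$. There is $\gamma>0$, depending only on $d$ and $p$, with the
following property. Assume that
\begin{itemize}
\item $(X,B)$ is a projective $\Q$-factorial klt pair of dimension $d$,
\item $pB$ is integral,
\item $L$ is a nef Cartier divisor, and
\item $K_X+B+L$ is big.
\end{itemize}
Then on some resolution $\phi\colon W\to X$ there is a $\gamma$-positive divisor
$A_W\le\phi^*(K_X+B+nL)$.
\end{prop}

\begin{proof}
\emph{Step 1.} We pass to a minimal model. The divisor $P=K_X+B+(2d+1)L$ is big, so
$P\sim_\Q G+E$ with $G$ ample and $E\ge0$. For small rational $\epsilon>0$ the pair
$(X,B+\epsilon E)$ is klt and $(2d+1)L+\epsilon G$ is ample. Hence
$(1+\epsilon)P\sim_\Q K_X+\Delta$ with $(X,\Delta)$ klt and $\Delta$ big. By Theorem
\ref{t-MMP}(2) there is a $P$-MMP $X\bir Y$ with $P_Y$ nef.

As $L$ is nef, the ray of the first step is $(K_X+B)$-negative. So it is spanned by a curve
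$\Gamma$ with $(K_X+B)\cdot\Gamma\ge-2d$. From $P\cdot\Gamma<0$ and
$L\cdot\Gamma\in\Z_{\ge0}$ we get $L\cdot\Gamma=0$. Thus $L$ descends along the contraction, its
transform on the next model is nef and Cartier, and the step is a step of a
$(K_X+B)$-MMP. The same then holds for each later step. Therefore $(Y,B_Y)$ is
$\Q$-factorial klt, $L_Y$ is nef and Cartier, and the nef and big divisor
$$
A:=K_Y+B_Y+nL_Y=P_Y+L_Y
$$
satisfies $\psi^*A\le\phi^*(K_X+B+nL)$ on a common resolution $\phi\colon W\to X$,
$\psi\colon W\to Y$. It remains to show that $A$ is $\gamma$-positive for some
$\gamma=\gamma(d,p)$.

Let $m$ be the least positive multiple of $p$ such that $|mA|$ is birational. Let $m_0$ be
given by Theorem \ref{t-HMX}(3) for $d$ and $\{0,\frac1p,\dots,1\}$, and chosen divisible by $p$.
Let $V\subseteq Y$ be a subvariety of dimension $k\ge1$ through a very general point $y$.

\medskip
\emph{Step 2.} Suppose $L_Y|_V\not\equiv0$. Since $A-L_Y$ is nef, Lemma
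\ref{l-bir-to-pos}(2) applied to $mA$ gives
$$
A^k\cdot V\ge A^{k-1}\cdot L_Y\cdot V\ge m^{-(k-1)}\ge (m^{1-1/d})^{-k}.
$$

\medskip
\emph{Step 3.} Suppose $L_Y|_V\equiv0$. Let $\pi\colon Y^0\to Z$ be the nef reduction of $L_Y$
and $F$ its fibre through $y$. Every point of $V$ is joined to $y$ by an irreducible curve in
$V$, so $V\subseteq F$. With $B_F=B_Y|_F$, the pair $(F,B_F)$ is projective and klt, $pB_F$ is
integral, and $K_F+B_F\equiv A|_F$ is nef and big. Hence $|m_0(K_F+B_F)|$ is birational, and
the same holds on every general fibre.

By generic base change, these maps of the general fibres are the restrictions of the
rational map over $Z$ defined by $\pi_*\mathcal O_{Y^0}(m_0(K_Y+B_Y))$. That map is therefore
birational onto its image. So on a dense open subset of $Y^0$, independent of $V$, the morphism
$\pi$ is smooth and the relative linear system is free and defines an injective map. This
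subset contains $y$. Lemma \ref{l-bir-to-pos}(1), applied on $F$, now gives
$$
A^k\cdot V=(K_F+B_F)^k\cdot V\ge m_0^{-k}.
$$

\medskip
\emph{Step 4.} By Steps 2 and 3, $A$ is $\frac1a$-positive, where $a=\max\{m_0,m^{1-1/d}\}$.
If $t\in\N$ is divisible by $p$, then $tA$ is integral and
$$
(tA-K_Y)-(t-1)A=B_Y+nL_Y
$$
is pseudo-effective. By Lemma \ref{l-pos-to-bir}, $|tA|$ is birational as soon as
$t-1>2d^2a$. The minimality of $m$ yields
$$
m\le p+1+2d^2\max\{m_0,m^{1-1/d}\}.
$$
Hence $m$, and with it $a$, is bounded above in terms of $d$ and $p$.
\end{proof}

\section{Nef parts of Fano pairs}

This section proves Theorem \ref{t-replace}. The only result of Section 2 that it needs is
the vanishing theorem, through the following lemma.

\begin{lem}\label{l-poly}
Let $W$ be smooth and projective of dimension at most $d$, and $L$ a nef Cartier divisor on
$W$. Let $\Theta$ be an $\R$-divisor with snc support such that $-(K_W+\Theta)$ is nef and big.
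For integers $j\ge0$ put
$$
R_j(\Theta)=\{u\in\C(W)^*\mid \divi(u)+jL\ge\rd\Theta\}\cup\{0\}.
$$
Then $\dim R_j(\Theta)$ is given, for all $j\ge0$, by a polynomial in $j$ of degree at most $d$.
\end{lem}

\begin{proof}
We have $R_j(\Theta)=H^0(W,jL-\rd\Theta)$, and $jL-(K_W+\Theta)$ is nef and big. By Theorem
\ref{t-KV}, the dimension equals $\chi(W,jL-\rd\Theta)$.
\end{proof}

It is essential that $j=0$ is allowed: the constant function $1$ lies in $R_0(\Theta)$ exactly
when all coefficients of $\Theta$ are $<1$.

\begin{proof}[Proof of Theorem \ref{t-replace}]
Put $A=-f^*(K_X+B+\mu L_X)$, which is nef and big. The hypotheses are unchanged if we pass
to a higher log resolution, pulling back $L$ and $K_W+\Delta$.

\medskip
\emph{Step 1.} We show that $H^0(X,NL_X)\ne0$. The divisor $-(K_W+\Delta)=A+\mu L$ is nef and
big, and $1\in R_0(\Delta)$. So the polynomial of Lemma \ref{l-poly} is not zero, and there is
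$0\neq u\in R_j(\Delta)$ for some $j\in\{1,\dots,d+1\}$. As $f_*\rd\Delta\ge0$, we have
$u\in H^0(X,jL_X)$. Thus $u^{N/j}\in H^0(X,NL_X)$.

\medskip
\emph{Step 2.} Let $\Phi$ be the coefficientwise minimum of the divisors
$$
\divi(u)+NL,\qquad 0\ne u\in H^0(X,NL_X),
$$
on $W$. It is an integral divisor with $f_*\Phi\ge0$, though its exceptional coefficients may be
negative. The divisors $\divi(u)+NL-\Phi$ form a linear system without fixed components.
Passing to a higher resolution and recomputing $\Phi$ there, we may assume that this system
is free and that $\Supp\Delta\cup\Supp\Phi$ is snc. In particular $NL-\Phi$ is nef.

For $0\le t\le\mu/N$ put $\Theta_t=\Delta+t\Phi$. Then $f_*\Theta_t\ge0$, and
$$
-(K_W+\Theta_t)=A+(\mu-tN)L+t(NL-\Phi)
$$
is nef and big. So Lemma \ref{l-poly} applies to every $\Theta_t$.

\medskip
\emph{Step 3.} We claim that all coefficients of $\Theta_{\mu/N}$ are $<1$. If not, let
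$s\in(0,\mu/N]$ be the least number for which $\Theta_s$ has a coefficient equal to $1$. All
coefficients of $\Theta_s$ are then $\le1$. For $t<s$ close to $s$ we have
$$
\rd{\Theta_s}=\rd{\Theta_t}+S,
$$
where $S$ is the sum of the prime divisors whose coefficient in $\Phi$ is positive and whose
coefficient in $\Theta_s$ is an integer. Fix such a $t$. Then
$$
R_j(\Theta_s)\subseteq R_j(\Theta_t)\quad\text{for all } j\ge0. \eqno(*)
$$

We show that $(*)$ is an equality for $1\le j\le d+1$. Take $0\ne u\in R_j(\Theta_t)$. Since
$f_*\rd{\Theta_t}\ge0$, we have $u^{N/j}\in H^0(X,NL_X)$ as in Step 1. By the definition of $\Phi$,
$$
\divi(u)+jL\ge\frac jN\,\Phi .
$$
So the coefficient of $\divi(u)+jL$ along any component of $S$ is a positive integer, and
hence is at least that of $\rd{\Theta_s}$. Along all other prime divisors, $\rd{\Theta_s}$ and
$\rd{\Theta_t}$ agree. Therefore $u\in R_j(\Theta_s)$.

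The dimensions of the two sides of $(*)$ are polynomials of degree at most $d$ which agree at
$d+1$ values of $j$. They must agree at $j=0$ too, so $R_0(\Theta_s)=R_0(\Theta_t)$. But
$1\in R_0(\Theta_t)$ and $1\notin R_0(\Theta_s)$. This contradiction proves the claim.

\medskip
\emph{Step 4.} Take a general $u\in H^0(X,NL_X)$ and write $\divi(u)+NL=\Phi+G$. By Bertini's
theorem, $G$ is reduced (possibly zero), has no component in $\Supp\Delta\cup\Supp\Phi$, and
forms an snc divisor together with this set. Put $D=f_*(\Phi+G)$, so that $0\le D\sim NL_X$.
Adding $\frac\mu N\divi(u)$ to both sides of (iv) gives
$$
K_W+\Theta_{\mu/N}+\frac\mu NG=f^*\Big(K_X+B+\frac\mu ND\Big).
$$
The divisor $\Theta_{\mu/N}+\frac\mu NG$ has snc support. Its coefficients are $<1$, by Step 3 and
because $\mu/N<1$. Hence $(X,B+\frac\mu ND)$ is klt.
\end{proof}

\section{Proofs of the main theorems}

We first bound pseudo-effective thresholds away from $1$, beginning with a statement about
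ordinary pairs (compare \cite[Section 3]{DC}).

\begin{lem}\label{l-gap}
Let $d\in\N$ and let $\Omega\subset\R_{\ge0}$ be a DCC set. There is $e\in(0,1)$, depending only on
$d$ and $\Omega$, with the following property. Let $F$ be a normal projective variety of dimension
at most $d$, and $C\neq0$ an $\R$-Cartier divisor with coefficients in $\Omega$ such that $(F,eC)$
is klt. Then $K_F+\tau C\not\equiv0$ for all $\tau\in(e,1)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $F_i,C_i,\tau_i$ for numbers $e_i$ tending to $1$. The lc
threshold of $C_i$ with respect to $(F_i,0)$ is at least $e_i$. By Theorem \ref{t-HMX}(1) it is at
least $1$ for $i\gg0$, so we may assume all $(F_i,\tau_iC_i)$ are lc. Choose a nonzero coefficient
$c_i$ of $C_i$. Along a subsequence, $\tau_i$ is strictly increasing and $c_i$ is nondecreasing. The
coefficients of the $\tau_iC_i$ then lie in the DCC set $\{\tau_i\}_i\cdot\Omega$ and include the
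infinitely many numbers $\tau_ic_i$. This contradicts Theorem \ref{t-HMX}(2).
\end{proof}

\begin{thm}\label{t-gap}
Let $d,r\in\N$ and let $\Lambda\subset[0,1]$ be a DCC set. There is a rational $e\in(0,1)$,
depending only on $\Lambda,d,r$, with the following property. Assume that
\begin{itemize}
\item $X$ is smooth and projective of dimension $d$,
\item $B$ has snc support and coefficients in $\Lambda$,
\item $L=rM$ is nef and Cartier, and
\item $K_X+B+M$ is big.
\end{itemize}
Then $K_X+e(B+M)$ is big.
\end{thm}

\begin{proof}
Let $N=(d+1)!$, and let $e$ be given by Lemma \ref{l-gap} for the DCC set
$$
\Omega=(\Lambda\cup\{0\})+\frac1{rN}\Z_{\ge0}.
$$
It is enough to show that $K_X+e(B+M)$ is pseudo-effective, for then any rational number in
$(e,1)$ satisfies the theorem. Suppose it is not.

\medskip
\emph{Step 1.} Choose an ample $\Q$-divisor $H$ such that $P=K_X+e(B+M)+H$ is still not
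pseudo-effective. Since $(X,eB)$ is klt and $eM+H$ is ample, $P$ is $\R$-linearly equivalent to
the log canonical divisor of a klt pair. By Theorem \ref{t-MMP}(2), a $P$-MMP $X\bir Y$ ends with
a Mori fibre space $Y\to T$.

The divisors $H_Y$ and $K_Y+B_Y+M_Y$ are big. As $\rho(Y/T)=1$, they are ample over $T$. Since
$-P_Y$ is ample over $T$, so is $-(K_Y+e(B_Y+M_Y))$. Consequently $B_Y+M_Y$ is ample over $T$, and
$$
K_Y+\tau(B_Y+M_Y)\equiv0\ \text{ over } T\quad\text{for some }\tau\in(e,1).
$$

\medskip
\emph{Step 2.} Take a common resolution $\phi\colon W\to X$, $\psi\colon W\to Y$, and define
$\Delta$ by
$$
K_W+\Delta+\frac er\,\phi^*L=\psi^*\Big(K_Y+eB_Y+\frac er\,L_Y\Big). \eqno(**)
$$
Then $\psi_*\Delta=eB_Y$, and we may assume $\Delta$ has snc support. We have
$\phi^*P\ge\psi^*P_Y$, while $\phi^*H\le\psi^*H_Y$ by the negativity lemma. Subtracting gives
$$
K_W+\Delta\le\phi^*(K_X+eB).
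$$
As $(X,eB)$ is klt, the coefficients of $\Delta$ are $<1$.

\medskip
\emph{Step 3.} Let $F$ be a general fibre of $Y\to T$, and $W_F$ the corresponding fibre of
$W\to T$. Put $B_F=B_Y|_F$ and $L_F=L_Y|_F$. Since $F$ is general, $W_F\to F$ is a resolution, $L_F$
is the pushforward of the nef Cartier divisor $\phi^*L|_{W_F}$, and $B_F$ has coefficients in
$\Lambda$. By Steps 1 and 2, the restriction of $(**)$ to $W_F$ satisfies the hypotheses of Theorem
\ref{t-replace}, with boundary $eB_F$ and $\mu=e/r$. We obtain an integral divisor
$0\le D\sim NL_F$ such that $(F,eC)$ is klt, where
$$
C=B_F+\frac1{rN}D\sim_\Q(B_Y+M_Y)|_F .
$$
The divisor $C$ is ample, its coefficients lie in $\Omega$, and $K_F+\tau C\equiv0$. Since $\dim F>0$,
this contradicts Lemma \ref{l-gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bir}]
We may assume $1\in\Lambda\subset[0,1]$. Take a log resolution of $(X,B)$, pull back $M$, and use
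as boundary the birational transform of $B$ plus the reduced exceptional divisor. As $(X,B)$ is
lc, the new adjoint divisor is the pullback of $K_X+B+M$ plus an effective exceptional divisor.
So we may assume that $X$ is smooth and $B$ has snc support.

Let $e$ be as in Theorem \ref{t-gap}. Since $\Lambda$ is DCC, there is a multiple $p$ of $r$ with
$(1-e)\lambda>\frac1p$ for every nonzero $\lambda\in\Lambda$. Put $C=\frac1p\ru{peB}$. Then
$eB\le C\le B$, the pair $(X,C)$ is klt, and $K_X+C+eM$ is big. In particular $K_X+C+rM$ is big.
Proposition \ref{p-large}, applied to $(X,C)$ and $L=rM$, gives a resolution $\phi\colon W\to X$
and a $\gamma$-positive divisor
$$
A_W\le\phi^*(K_X+C+nrM),
$$
where $n=2d+2$ and $\gamma=\gamma(d,p)$. With $\delta=\frac{1-e}{nr-e}\in(0,1)$ we have
$$
K_X+C+M=(1-\delta)(K_X+C+eM)+\delta(K_X+C+nrM).
$$
Hence $\phi^*(K_X+C+M)-\delta A_W$ is big.

Let $m$ be a multiple of $p$ with $(m-1)\delta\gamma>2d^2$. The divisor $D=m(K_X+C+M)$ is integral,
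and
$$
D-K_X=(m-1)(K_X+C+M)+C+M .
$$
So $\phi^*(D-K_X)-(m-1)\delta A_W$ is pseudo-effective, and $|D|$ is birational by Lemma
\ref{l-pos-to-bir}. Since $D\le\rd{m(K_X+B+M)}$, the system $|\rd{m(K_X+B+M)}|$ is birational too.
The numbers $p,\delta,\gamma$ depend only on $\Lambda,d,r$, so we can take $m(\Lambda,d,r)$ to be the
least multiple of $p$ exceeding $1+2d^2/(\delta\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-iitaka}]
Let $r$ and $\Lambda_r$ be as in Theorem \ref{t-FM}. They depend only on $b$ and $\beta$. With the
numbers given by Theorem \ref{t-bir}, put
$$
m(d,b,\beta)=b\prod_{k=1}^d m(\Lambda_r,k,r),
$$
and let $m$ be a positive multiple of this number. If $\kappa(W)=0$, then $F$ is birational to $W$,
so $|mK_W|\ne\emptyset$, which is the assertion in this case. If $\kappa(W)\ge1$, take $X,B,M$ from
Theorem \ref{t-FM}. Then $\dim X=\kappa(W)\le d$, and $|m(K_X+B+M)|$ is birational by Theorem
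\ref{t-bir}. Hence $|mK_W|$ defines the Iitaka fibration.
\end{proof}

\end{document}
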